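\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lgrthm}[proposition]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lp}[1]{\mathbf{L}^{\mathbf{#1}}}
\newcommand{\Lloc}{\mathbf{L}^{\mathbf{1}}_{\mathbf{loc}}}
\newcommand{\Cc}{\mathbf{C}^{\mathbf{1}}_{\mathbf{c}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mass}[1]{{|\hspace{-1pt}\|#1\|\hspace{-1pt}|}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
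\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dx}{{\Delta x}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tv}{TV}

\title{A short proof of well-posedness for a multi-lane traffic model\\ with a junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  We give a short proof of the theorem of Goatin and Rossi~\cite{GR} on
  the convergence of a Godunov scheme for multi-lane traffic across a
  junction. One elementary cell inequality, used both along the road and
  across the lanes, provides all the discrete estimates. The scheme
  converges for all bell-shaped fluxes. The further assertion
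  of~\cite{GR}, that the limit satisfies the entropy condition adopted
  there, is false when the fluxes cross in a certain way; we prove it for
  exactly those fluxes for which it is true. The $\Lp1$-stability theorem,
  which needs a similar correction, is also recovered.

  \medskip
  \noindent\textit{2020 Mathematics Subject Classification:} 35L65, 65M12, 90B20.

  \medskip
  \noindent\textit{Keywords:} multi-lane traffic; discontinuous flux;
  monotone scheme; weighted total variation.
\end{abstract}

\section{Introduction}

In the multi-lane model of Holden and Risebro~\cite{HR}, the density on
each lane obeys a Lighthill--Whitham--Richards equation~\cite{LW,Ri}, and
source terms move vehicles towards faster lanes. Goatin and
Rossi~\cite{GR} added a junction, at which the speed laws and the set of
available lanes may change. Their main result,
\cite[Theorem~2.9]{GR}, is the convergence of a Godunov scheme to an
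entropy solution. It is complemented by the $\Lp1$-stability estimate
\cite[Theorem~2.10]{GR}.

The main obstacle is that the total variation is not controlled near the
junction. In~\cite{GR} it is bounded away from the junction by the method
of~\cite[Lemma~4.2]{BGKT}. Other compactness arguments have since been
given for scalar problems with monotone~\cite{FMR}, convex~\cite{CFGM} or
genuinely nonlinear~\cite{KT} fluxes. Our aim is a simpler proof which
needs none of these properties.

We recall the model. There are $M$ lanes and the junction is at $x=0$. The
index $d=\ell$ refers to $x<0$ and $d=r$ to $x>0$. On side $d$, the lanes
in $\M_d\subseteq\{1,\dots,M\}$ are \emph{active} and the others are
\emph{fictive}. The densities $\brho=(\rho_1,\dots,\rho_M)$ solve
\begin{equation}
  \label{eq:M}
  \partial_t\rho_j+\partial_x f_j(x,\rho_j)=G_j(x,\brho),
  \qquad \rho_j(0,x)=\rho_{o,j}(x),\qquad j=1,\dots,M,
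\end{equation}
where, for $x$ on side $d$,
\[
  f_j(x,u)=f_{d,j}(u)=u\,v_{d,j}(u),\qquad
  G_j(x,\bu)=S_{d,j-1}(u_{j-1},u_j)-S_{d,j}(u_j,u_{j+1}).
\]
The speeds $v_{d,j}\in\mathbf{C^1}([0,1])$ are strictly decreasing and
vanish at $1$. The fluxes are \emph{bell-shaped}: $f_{d,j}$ has a unique
maximum point $\theta^j_d$, is non-decreasing on $[0,\theta_d^j]$ and is
non-increasing on $[\theta_d^j,1]$. This monotonicity is implicit
in~\cite{GR}, where the numerical flux is used as a monotone one; see also
Section~\ref{sec:shape}. Each exchange rate $S_{d,j}$ is either
identically zero or given by
\begin{equation}
  \label{eq:S}
  S_{d,j}(u,w)=\delta^+u-\delta^-w,\qquad
  \delta=v_{d,j+1}(w)-v_{d,j}(u),\qquad \delta^\pm=\max\{\pm\delta,0\}.
\end{equation}
It is zero for $j=0$, for $j=M$, and whenever exactly one of the lanes
$j$, $j+1$ is fictive on side $d$. Initial data always take values in
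$[0,1]^M$ and satisfy
\begin{equation}
  \label{eq:data}
  \rho_{o,j}=0\ \text{ on }\ ]-\infty,0[\ \text{ if } j\notin\M_\ell,
  \qquad
  \rho_{o,j}=1\ \text{ on }\ ]0,+\infty[\ \text{ if } j\notin\M_r .
\end{equation}

Set $q_{d,j}(u,c)=\sgn(u-c)\,(f_{d,j}(u)-f_{d,j}(c))$, and
$q_j(x,\cdot,\cdot)=q_{d,j}$ for $x$ on side $d$. Given $a,b\in[0,1]$, let
$\kappa(x)=a$ for $x<0$ and $\kappa(x)=b$ for $x>0$. We say that $\brho$
satisfies the entropy inequality $E_j(a,b;R)$ if, for all
$\phi\in\Cc([0,T[\,\times\R;\R^+)$,
\begin{multline}
  \label{eq:E}
  \int_0^T\!\!\int_\R\bigl(\abs{\rho_j-\kappa}\partial_t\phi
  +q_j(x,\rho_j,\kappa)\,\partial_x\phi
  +\sgn(\rho_j-\kappa)\,G_j(x,\brho)\,\phi\bigr)\dd x\dd t\\
  +\int_\R\abs{\rho_{o,j}-\kappa}\phi(0,x)\dd x
  +R\int_0^T\phi(t,0)\dd t\geq0 .
\end{multline}
The notion of solution used in~\cite{GR}, which comes from~\cite{KRT03},
then reads as follows.

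\begin{definition}
  \label{def:sol}
  A function $\brho\in\Lp\infty([0,T]\times\R;[0,1]^M)$ is a \emph{weak
  solution} of~\eqref{eq:M} if, for all $j$ and all
  $\phi\in\Cc([0,T[\,\times\R;\R)$,
  \[
    \int_0^T\!\!\int_\R\bigl(\rho_j\,\partial_t\phi+f_j(x,\rho_j)\,\partial_x\phi
    +G_j(x,\brho)\,\phi\bigr)\dd x\dd t+\int_\R\rho_{o,j}\,\phi(0,x)\dd x=0 .
  \]
  It is a \emph{weak entropy solution} if it also satisfies
  $E_j\bigl(c,c;\abs{f_{r,j}(c)-f_{\ell,j}(c)}\bigr)$ for all $j$ and all
  $c\in[0,1]$.
\end{definition}

When two fluxes cross, different interface conditions may select different
solutions~\cite{AMG,AKR}, and the uniqueness theory of~\cite{KRT03}
requires a crossing condition. For this reason, neither theorem
of~\cite{GR} holds exactly as stated. The relevant hypotheses are that, for
every $j\in\M_\ell\cap\M_r$,
\begin{align}
  f_{\ell,j}(c)\neq f_{r,j}(c)&\quad\text{whenever }\ \theta^j_\ell<c<\theta^j_r,
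  \tag{C1}\label{C1}\\
  f_{\ell,j}(c)\neq f_{r,j}(c)&\quad\text{whenever }\ \theta^j_r<c<\theta^j_\ell.
  \tag{C2}\label{C2}
\end{align}
Both are automatic if $\theta_\ell^j=\theta_r^j$, as in all the examples
of~\cite{GR}. We prove the convergence of the whole sequence of
approximations without either of them. The limit is a weak entropy solution
for all data if and only if~\eqref{C1} holds. The stability estimate holds
under~\eqref{C2}, and can fail without it.

The simplification comes from Lemma~\ref{lem:cell}, a cell inequality whose
entropy flux is bounded by the difference of the numerical fluxes. This
bound allows us to compare the approximate solution with its own spatial
shift, so that the local variation estimate becomes one summation by parts.
The same lemma governs the lane changes. It thus replaces the separate
arguments of~\cite{GR} for the invariant region, the continuity in time,
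the variation and the entropy inequality, and no exponential factor
appears. Beyond the theorems of Helly and Ascoli, the convergence proof
relies only on Kru\v{z}kov's doubling of variables and on textbook
properties of $\BV$ functions.

Section~\ref{sec:wp} contains the proofs of convergence
(Theorem~\ref{thm:main}) and of stability (Theorem~\ref{thm:stab}).
Section~\ref{sec:ex}, on which they do not depend, contains the
counterexamples.

\section{Well-posedness}
\label{sec:wp}

For $\bu\in\R^M$ we write $\abs{\bu}=\sum_j\abs{u_j}$. The corresponding
norm of $\Lp1(\R;\R^M)$ is $\norm{\cdot}$, and
$\tv(\brho)=\sum_j\tv(\rho_j)$. Put
\[
  \V=\max_{d,j}\norm{v_{d,j}}_{\Lp\infty}+\max_{d,j}\|v'_{d,j}\|_{\Lp\infty},
  \qquad
  \mass{\brho}=\sum_{j\in\M_\ell}\int_{-\infty}^0\abs{\rho_j}\dd x
  +\sum_{j\in\M_r}\int_0^{+\infty}\abs{\rho_j}\dd x .
\]
Until the end of Section~\ref{sec:conv}, the datum of the scheme satisfies
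$\brho_o\in\BV(\R;[0,1]^M)$ and $\mass{\brho_o}<+\infty$.

Let $x_{k-1/2}=k\,\dx$, $x_k=(k+\frac12)\dx$ and $t^n=n\,\dt$. As
in~\cite{GR}, we take $\dx\le1$ and a fixed ratio $\lambda=\dt/\dx$ subject
to the CFL condition
\begin{equation}
  \label{eq:cfl}
  \lambda\,\V\le\tfrac12,\qquad\text{so that also}\qquad \dt\,\V\le\tfrac12 .
\end{equation}
The numerical flux is that of~\cite{AJG}: if the cells $k$ and $k+1$ lie on
the sides $d$ and $d'$, then
\[
  F_{j,k+1/2}(u,w)=\min\bigl\{f_{d,j}(\min\{u,\theta_d^j\}),\
  f_{d',j}(\max\{w,\theta_{d'}^j\})\bigr\}.
\]
Thus $F_{j,k+1/2}=F_{j,k-1/2}$ for $k\ne-1,0$, and
$F_{j,k+1/2}(u,u)=f_j(x_k,u)$ for $k\neq-1$.

\begin{lgrthm}
  \label{alg}
  Let $\brho^0_k$ be the mean of $\brho_o$ on $[x_{k-1/2},x_{k+1/2}[$. For
  $n\geq0$ set
  \begin{align}
    \label{eq:step1}
    \rho^{n+1/2}_{j,k}&=\rho^n_{j,k}-\lambda\bigl[F_{j,k+1/2}(\rho^n_{j,k},\rho^n_{j,k+1})
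    -F_{j,k-1/2}(\rho^n_{j,k-1},\rho^n_{j,k})\bigr],\\
    \label{eq:step2}
    \brho^{n+1}_k&=\brho^{n+1/2}_k+\dt\,\bG(x_k,\brho^{n+1/2}_k).
  \end{align}
  Identify sequences in $k$ with functions constant on the cells, and let
  $\brho_\Delta(t)=\brho^n$ for $t\in[t^n,t^{n+1}[$.
\end{lgrthm}

\subsection{A cell inequality, positivity and upper bound}

Call $\Phi\colon[0,1]^2\to\R$ a \emph{monotone flux} if it is
non-decreasing in the first variable, non-increasing in the second,
$\V$-Lipschitz in each, and $\Phi(0,0)=\Phi(1,1)=0$. The next lemma is a
variant of the cell inequality of Crandall and Majda~\cite{CM}, and its
proof uses the classical incremental decomposition, as
in~\cite[Lemma~3.3]{KRT02}. Its point is the choice of $Q$, which
yields~\eqref{eq:Qbound}.

\begin{lemma}
  \label{lem:cell}
  Let $\Phi_{i+1/2}$, $i\in\Z$, be monotone fluxes and let
  $0<\mu\,\V\le\frac12$. For $u\in[0,1]^\Z$ set
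  \[
    \Phi_{i+1/2}[u]=\Phi_{i+1/2}(u_i,u_{i+1}),\qquad
    \hat u_i=u_i-\mu\bigl(\Phi_{i+1/2}[u]-\Phi_{i-1/2}[u]\bigr).
  \]
  Then $\hat u\in[0,1]^\Z$ and, for all $u,w\in[0,1]^\Z$,
  \begin{align}
    \label{eq:cell}
    \abs{\hat u_i-\hat w_i}&\le\abs{u_i-w_i}-\mu\,(Q_{i+1/2}-Q_{i-1/2}),\\
    \label{eq:Qbound}
    \abs{Q_{i+1/2}}&\le\abs{\Phi_{i+1/2}[u]-\Phi_{i+1/2}[w]},
  \end{align}
  where $Q_{i+1/2}=|A_{i+1/2}|-|B_{i+1/2}|$ and
  \[
    A_{i+1/2}=\Phi_{i+1/2}[u]-\Phi_{i+1/2}(w_i,u_{i+1}),\qquad
    B_{i+1/2}=\Phi_{i+1/2}[w]-\Phi_{i+1/2}(w_i,u_{i+1}).
  \]
  In particular, $\sum_i\abs{\hat u_i-\hat w_i}\le\sum_i\abs{u_i-w_i}$.
\end{lemma}

\begin{proof}
  Since $A-B=\Phi[u]-\Phi[w]$, we have~\eqref{eq:Qbound} and
  \[
    \hat u_i-\hat w_i=\bigl(u_i-w_i-\mu A_{i+1/2}-\mu B_{i-1/2}\bigr)
    +\mu B_{i+1/2}+\mu A_{i-1/2}.
  \]
  Both $A_{i+1/2}$ and $B_{i-1/2}$ equal $u_i-w_i$ times a number in
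  $[0,\V]$. Hence the bracket has modulus
  $\abs{u_i-w_i}-\mu|A_{i+1/2}|-\mu|B_{i-1/2}|$, and~\eqref{eq:cell} is the
  triangle inequality. If $u\ge w$, all three terms are non-negative, so
  $\hat u\ge\hat w$. As the constants $0$ and $1$ are fixed,
  $0\le\hat u\le1$. The last claim follows by summing~\eqref{eq:cell}.
\end{proof}

Each $F_{j,k+1/2}$ is a monotone flux, because the $f_{d,j}$ are
bell-shaped, $\V$-Lipschitz and zero at $0$ and $1$. So is each $S_{d,j}$
(its monotonicity was observed in~\cite{HR}). Indeed, \eqref{eq:S} vanishes
at $(0,0)$ and $(1,1)$, and its gradient is
\[
  \bigl(\delta-u\,v_{d,j}'(u),\ u\,v'_{d,j+1}(w)\bigr)\ \text{ if }\delta>0,\qquad
  \bigl(-w\,v_{d,j}'(u),\ \delta+w\,v'_{d,j+1}(w)\bigr)\ \text{ if }\delta<0,
\]
which lies in $[0,\V]\times[-\V,0]$. Lemma~\ref{lem:cell} therefore applies
to~\eqref{eq:step1}, with $i=k$ and $\mu=\lambda$. It also applies
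to~\eqref{eq:step2}, with $i=j$, $\mu=\dt$ and $\Phi_{j+1/2}=S_{d,j}$
(zero unless $1\le j<M$). Consequently, \emph{both steps keep the densities
in $[0,1]$ and do not increase $\Lp1$ distances}. For the second step this
holds at each point:
\begin{equation}
  \label{eq:contr}
  \abs{\bu-\bw+\dt\,(\bG(x,\bu)-\bG(x,\bw))}\le\abs{\bu-\bw}
  \qquad\text{for }\bu,\bw\in[0,1]^M.
\end{equation}
Since $\abs{y+z}\ge\abs y+z\sgn y$ for real $y,z$, we deduce
\begin{equation}
  \label{eq:diss}
  \sum_j\sgn(u_j-w_j)\,\bigl(G_j(x,\bu)-G_j(x,\bw)\bigr)\le0 .
\end{equation}

\subsection{\texorpdfstring{$\Lp1$}{L1}-bound and continuity in time}

We first compare the approximate solution with the empty road and with its
own shift in time. The empty road is the state $\bfe$ with $e_j(x)=1$ if
$x>0$ and $j\notin\M_r$, and $e_j(x)=0$ otherwise. We have
$F_{j,k+1/2}(0,\cdot)=F_{j,k+1/2}(\cdot,1)=0$, and there is no exchange
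between active and fictive lanes. Hence both steps
preserve~\eqref{eq:data} and leave $\bfe$ fixed; in particular
$\bG(x,\bfe)=0$.

\begin{lemma}
  \label{lem:time}
  Let $L=2\V\,(\tv(\brho_o)+M+4\mass{\brho_o})$. For all $n\geq 0$,
  \[
    \norm{\brho^n-\bfe}\le\mass{\brho_o},\qquad
    \|\brho^{n+1}-\brho^n\|\le L\,\dt,\qquad
    \|\brho^{n+1/2}-\brho^n\|\le L\,\dt .
  \]
\end{lemma}

\begin{proof}
  The distance from $\bfe$ is initially $\mass{\brho_o}$, and neither step
  increases it. As $\bG(x,\cdot)$ is $4\V$-Lipschitz, this gives
  $\|\brho^{n+1}-\brho^{n+1/2}\|\le4\V\,\dt\,\mass{\brho_o}$. Next,
  $\|\brho^{1/2}-\brho^0\|\le2\V\,\dt\,(\tv(\brho_o)+M)$, by the Lipschitz
  bound on $F$ for $k\ne-1,0$ and by $0\le F\le\V$ for $k=-1,0$. Finally,
  $\|\brho^{n+1}-\brho^n\|\le\|\brho^1-\brho^0\|$ by contraction. The
  triangle inequality concludes.
\end{proof}

\subsection{Spatial \texorpdfstring{$\BV$}{BV} bound}

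The idea that continuity in time controls the variation away from $x=0$ is
due to~\cite{BGKT}. We obtain such a control by comparing the approximate
solution with its shift in space.

\begin{lemma}
  \label{lem:bv}
  Let $\omega_k=\min\{1,(\abs k-1)^+\dx\}$. For all $n\ge0$,
  \[
    W^n:=\sum_{k}\omega_k\abs{\brho^n_k-\brho^n_{k-1}}\le\tv(\brho_o)+L\,t^n .
  \]
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:cell} to~\eqref{eq:step1}, with $u_k=\rho^n_{j,k}$
  and $w_k=\rho^n_{j,k-1}$. Since the numerical flux changes only at the
  junction, $\hat w_k=\rho^{n+1/2}_{j,k-1}$ for $\abs k\ge2$,
  and~\eqref{eq:Qbound} reads
  \[
    \lambda\abs{Q_{j,k+1/2}}\le|\rho^{n+1/2}_{j,k}-\rho^n_{j,k}|
    \qquad\text{for }k\ne-1,0 .
  \]
  The excluded indices play no role, because
  $\omega_{-1}=\omega_0=\omega_1=0$. Multiplying~\eqref{eq:cell} by
  $\omega_k$ and summing by parts, we get
  \[
    W^{n+1/2}-W^n\le\lambda\sum_{j,k}(\omega_{k+1}-\omega_k)\,Q_{j,k+1/2}
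    \le\|\brho^{n+1/2}-\brho^n\|\le L\,\dt .
  \]
  Moreover, $W^{n+1}\le W^{n+1/2}$ by~\eqref{eq:contr}, and
  $W^0\le\tv(\brho_o)$.
\end{proof}

The functions $\brho_\Delta(t)$ are thus bounded, with uniformly bounded
variation outside any neighbourhood of $0$, and
$\norm{\brho_\Delta(t)-\brho_\Delta(s)}\le L(\abs{t-s}+\dt)$. By the
theorems of Helly and Ascoli, every sequence $\dx\to0$ has a subsequence
along which $\brho_\Delta(t)\to\brho(t)$ in $\Lloc(\R)$, uniformly for
$t\in[0,T]$. We call any such $\brho$ a \emph{limit point}. It takes values
in $[0,1]^M$, is locally $\BV$ in $(t,x)$ away from $x=0$,
satisfies~\eqref{eq:data} at all times, and
\begin{equation}
  \label{eq:lip}
  \brho(0)=\brho_o,\qquad \norm{\brho(t)-\brho(s)}\le L\abs{t-s}.
\end{equation}

\subsection{Entropy inequality}

The last comparison is with step functions, in the spirit of the adapted
entropies of~\cite{AP,BKT}. Inequalities with a remainder at the interface
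are used systematically in~\cite{AKR}. Here the remainder is
\[
  R_j(a,b)=\abs{F_{j,-1/2}(a,b)-f_{\ell,j}(a)}+\abs{F_{j,-1/2}(a,b)-f_{r,j}(b)} .
\]

\begin{proposition}
  \label{prop:limit}
  Every limit point $\brho$ is a weak solution, satisfies
  $E_j(a,b;R_j(a,b))$ for all $j$ and all $a,b\in[0,1]$, and has
  $\mass{\brho(t)}=\mass{\brho_o}$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
  The piecewise constant functions with values $\brho^n_{k+1}$,
  $\brho^{n+1/2}_k$ and $\brho^{n+1}_k$ converge in $\Lloc$ to $\brho$, as
  $\brho_\Delta$ does. We may assume that all four converge almost
  everywhere. Add~\eqref{eq:step1} and~\eqref{eq:step2}, multiply by
  $\dx\,\phi(t^n,x_k)$ and sum by parts. The flux at $x=0$ contributes
  $O(\dx)$ and all the others are consistent with $f_j$. By dominated
  convergence, $\brho$ is a weak solution.

  Summing the equations gives
  $\partial_t\sum_j(\rho_j-e_j)+\partial_x\sum_jf_j(x,\rho_j)=0$. Both sums
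  are integrable, by~\eqref{eq:lip} and
  $0\le f_j(x,\rho_j)\le\V(\rho_j-e_j)$. Hence the continuous function
  $\mass{\brho(t)}=\int\sum_j(\rho_j-e_j)\dd x$ is constant.

  Now use~\eqref{eq:cell} with $u_k=\rho^n_{j,k}$ and
  $w_k=\kappa_k=\kappa(x_k)$. Together with~\eqref{eq:step2} and
  $\abs{y+z}\ge\abs y+z\sgn y$, it gives
  \begin{multline*}
    |\rho^{n+1}_{j,k}-\kappa_k|-|\rho^n_{j,k}-\kappa_k|+\lambda\,(Q_{k+1/2}-Q_{k-1/2})\\
    \le\abs{\hat\kappa_k-\kappa_k}
    +\dt\,\sgn(\rho^{n+1}_{j,k}-\kappa_k)\,G_j(x_k,\brho^{n+1/2}_k).
  \end{multline*}
  The terms $\abs{\hat\kappa_k-\kappa_k}$ vanish for $k\ne-1,0$ and add up
  to $\lambda R_j(a,b)$. On each side of the junction, $Q_{k+1/2}$ is a
  fixed continuous function of $(u_k,u_{k+1})$. It equals
  $q_j(x_k,u_k,\kappa_k)$ when $u_k=u_{k+1}$, since $A$ and $B$ then both
  have the sign of $u_k-\kappa_k$. The same summation by parts therefore
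  leads to~\eqref{eq:E}, provided that the last term converges almost
  everywhere.

  This is clear where $\rho_j\ne\kappa$. Recall that the absolutely
  continuous part of the derivative of a $\BV$ function vanishes almost
  everywhere on each level set \cite[Proposition~3.73 and
  Theorem~3.83]{AFP}. Hence
  $G_j(x,\brho)=\partial_t\rho_j+\partial_xf_j(x,\rho_j)$ vanishes almost
  everywhere on $\{\rho_j=\kappa\}$, and there the term converges to $0$,
  as required.
\end{proof}

\subsection{Convergence}
\label{sec:conv}

It remains to see that there is only one limit point. We follow the usual
strategy for discontinuous fluxes~\cite{AJG,AKR,KRT03}, which reduces
uniqueness to a sign condition on traces, the latter being taken through
Temple's singular mapping~\cite{Te}. When a lane $j$ is fixed, we omit it
from $f_{d,j}$, $q_{d,j}$ and $\theta^j_d$, and we set
\[
  m_d=f_d(\theta_d),\qquad \Psi_d(u)=q_d(u,\theta_d).
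\]

We say that $\brho$ \emph{has traces} if, for every $j$, the functions
$\Psi_\ell(\rho_j(\cdot,-x))$ and $\Psi_r(\rho_j(\cdot,x))$ have essential
limits in $\Lp1(]0,T[)$ as $x\to0^+$. Taking the smallest preimages, we
write these limits as $\Psi_\ell(u_-)$ and $\Psi_r(u_+)$, and call
$u=(u_-,u_+)$ the trace of $\rho_j$. Since $\Psi_d'=-\abs{f_d'}$, we have
\[
  \abs{q_d(y,c)-q_d(z,c)}\le\abs{\Psi_d(y)-\Psi_d(z)}\qquad\text{for }y,z,c\in[0,1].
\]
Moreover, $q_d$ is symmetric and $f_d=q_d(\cdot,0)$. One-sided limits of
fluxes and of entropy fluxes are therefore obtained by substituting the
traces. For two pairs $u$, $w$, set
\[
  J(u,w)=q_r(u_+,w_+)-q_\ell(u_-,w_-).
\]
For a weak solution with traces, the test functions
$\alpha(t)(1-\abs x/\epsilon)^+$ give, as $\epsilon\to0$ and for almost
every $t$,
\begin{equation}
  \label{eq:trace}
  f_\ell(u_-)=f_r(u_+),\qquad\text{and}\qquad
  J\bigl(u,(a,b)\bigr)\le R\quad\text{if $E_j(a,b;R)$ holds.}
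\end{equation}

\begin{lemma}
  \label{lem:kato}
  Let $\brho$, $\bsigma$ be weak solutions which satisfy~\eqref{eq:E} for
  all $j$, all $a=b$ and all $\phi$ supported away from $x=0$. Assume that
  they attain their data in $\Lloc$, and that they have traces, with
  $J(u,w)\le0$ a.e.\ for the traces $u$ of $\rho_j$ and $w$ of $\sigma_j$,
  $j=1,\dots,M$. Then
  $\norm{\brho(t)-\bsigma(t)}\le\norm{\brho_o-\bsigma_o}$ for almost
  every~$t$.
\end{lemma}

\begin{proof}
  We double the variables as in~\cite{Kr}, with $x$ and $y$ on the same
  side. Add the inequality for $\rho_j(t,x)$ with constant $\sigma_j(s,y)$
  to the one for $\sigma_j(s,y)$ with constant $\rho_j(t,x)$, and sum over
  $j$. By~\eqref{eq:diss} the source terms can be dropped. The remaining
  terms are Lipschitz functions of $\brho(t,x)$ and $\bsigma(s,y)$.
  Concentrating the test function on $(s,y)=(t,x)$ thus gives
  \[
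    \partial_t\abs{\brho-\bsigma}+\partial_x\sum_jq_j(x,\rho_j,\sigma_j)\le0
  \]
  as distributions, away from $x=0$. Test this with
  $\phi\min\{1,\abs x/\epsilon\}$, where $\phi\ge0$. As $\epsilon\to0$, the
  cut-off produces the term $\sum_j\int J(u,w)\,\phi(t,0)\dd t\le0$, so the
  inequality holds on all of $]0,T[\,\times\R$. Its flux is bounded by
  $\V\abs{\brho-\bsigma}$. Integrate over the trapezoid $0<s<t$,
  $\abs x<N+\V(t-s)$, and let $N\to+\infty$.
\end{proof}

\begin{lemma}
  \label{lem:J}
  Let $f_\ell(u_-)=f_r(u_+)=p$ and $f_\ell(w_-)=f_r(w_+)=p'$, with
  $p\ge p'$. If $J(u,w)>0$, then $p>p'$ and
  \[
    J\bigl(w,(a,b)\bigr)>\abs{f_\ell(a)-f_r(b)}\qquad
    \text{whenever }\ \min\{f_\ell(a),f_r(b)\}>p'.
  \]
\end{lemma}

\begin{proof}
  We have $J(u,w)=(p-p')\bigl(\sgn(u_+-w_+)-\sgn(u_--w_-)\bigr)$. If this
  is positive, then $p>p'$, neither sign is zero, and so $u_+>w_+$ and
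  $u_-<w_-$. The fluxes being bell-shaped, this forces $w_+<\theta_r$ and
  $w_->\theta_\ell$. For $a,b$ as in the statement it follows that $b>w_+$
  and $a<w_-$. Hence
  $J(w,(a,b))=f_\ell(a)+f_r(b)-2p'>\abs{f_\ell(a)-f_r(b)}$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\brho_o\in\BV(\R;[0,1]^M)$ satisfy~\eqref{eq:data} and
  $\mass{\brho_o}<+\infty$. As $\dx\to0$, with $\lambda$ fixed as
  in~\eqref{eq:cfl}, the whole family $\brho_\Delta$ given by
  Algorithm~\ref{alg} converges in $\Lloc([0,T]\times\R)$ to a weak
  solution $\brho$ of~\eqref{eq:M}, with values in $[0,1]^M$ and with
  $\mass{\brho(t)}=\mass{\brho_o}$ for all $t\in[0,T]$. If~\eqref{C1}
  holds, $\brho$ is a weak entropy solution.
\end{theorem}

\begin{proof}
  \emph{Limit points have traces.} Let $\brho$ be a limit point and fix
  $j$. By Proposition~\ref{prop:limit}, the distribution
  \begin{equation}
    \label{eq:div}
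    \partial_t\abs{\rho_j-c}+\partial_xq_r(\rho_j,c)
  \end{equation}
  is bounded above by a constant on $]0,T[\,\times\,]0,1[$, so it is a
  measure. This measure is finite, as one sees by testing with cut-offs
  which increase to $1$ and have gradients bounded in $\Lp1$.
  By~\eqref{eq:lip}, $\partial_t\abs{\rho_j-c}$ is a finite measure too.
  Taking $c=\theta_r$, so is $\partial_x\Psi_r(\rho_j)$. Thus
  $x\mapsto\Psi_r(\rho_j(\cdot,x))\in\Lp1(]0,T[)$ has bounded essential
  variation, and has a limit at $0^+$. The left side is treated in the same
  way.

  \emph{The limit point is unique.} Since
  $F_{j,-1/2}(\theta_\ell,\theta_r)=\min\{m_\ell,m_r\}$, we have
  $R_j(\theta_\ell,\theta_r)=\abs{m_\ell-m_r}$. By~\eqref{eq:trace}, the
  trace $w$ of any limit point satisfies
  \[
    J\bigl(w,(\theta_\ell,\theta_r)\bigr)\le\abs{m_\ell-m_r}.
  \]
  In Lemma~\ref{lem:J} one always has $p\le\min\{m_\ell,m_r\}$, so the
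  choice $(a,b)=(\theta_\ell,\theta_r)$ shows that $J(u,w)\le0$ for the
  traces of any two limit points. By Lemma~\ref{lem:kato} they coincide.
  Hence the whole family converges, and Proposition~\ref{prop:limit}
  applies to its limit.

  \emph{The limit is a weak entropy solution.} Assume~\eqref{C1} and let
  $j\in\M_\ell\cap\M_r$. It suffices to show that $F=F_{j,-1/2}(c,c)$ lies
  between $f_\ell(c)$ and $f_r(c)$, for then
  $R_j(c,c)=\abs{f_r(c)-f_\ell(c)}$. By definition,
  $F\ge\min\{f_\ell(c),f_r(c)\}$. Also, $F\le f_\ell(c)$ if
  $c\le\theta_\ell$, and $F\le f_r(c)$ if $c\ge\theta_r$. If
  $\theta_\ell<c<\theta_r$, then $f_\ell-f_r$ does not change sign on
  $[\theta_\ell,\theta_r]$, so that
  \[
    f_\ell(c)\ge f_\ell(\theta_r)\ge m_r\ge F\qquad\text{or}\qquad
    f_r(c)\ge f_r(\theta_\ell)\ge m_\ell\ge F .
  \]
  If $j\notin\M_\ell$, start from $E_j(0,c;f_r(c))$, which holds because
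  $R_j(0,c)=f_r(c)$. As $\rho_j=G_j=0$ for $x<0$, changing $a$ from $0$ to
  $c$ adds $f_\ell(c)\int\phi(t,0)\dd t$ to the left side of~\eqref{eq:E}.
  This gives $E_j(c,c;f_r(c)-f_\ell(c))$, which is enough. If
  $j\notin\M_r$, then $E_j(c,1;f_\ell(c))$ gives
  $E_j(c,c;f_\ell(c)-f_r(c))$ in the same way.
\end{proof}

\subsection{\texorpdfstring{$\Lp1$}{L1}-stability and uniqueness}

Limits of the scheme inherit its $\Lp1$ contraction property, whether or
not the fluxes cross. An arbitrary weak entropy solution need not
satisfy~\eqref{eq:lip}. To obtain its traces, and only for this purpose, we
use the following case of Panov's theorem on
quasi-solutions~\cite{Pa}: \emph{if $\rho_j$ is bounded
and~\eqref{eq:div} is a finite measure on $]0,T[\,\times\,]0,1[$ for every
$c$, then each $q_r(\rho_j(\cdot,x),c)$ has an essential limit in
$\Lp1(]0,T[)$ as $x\to0^+$}. No non-degeneracy of the flux is required.

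\begin{theorem}
  \label{thm:stab}
  Assume~\eqref{C2}. Let $\brho$, $\bsigma$ be weak entropy solutions whose
  data $\brho_o,\bsigma_o\in\Lp\infty(\R;[0,1]^M)$ satisfy~\eqref{eq:data}.
  Then $\norm{\brho(t)-\bsigma(t)}\le\norm{\brho_o-\bsigma_o}$ for almost
  every $t\in[0,T]$.
\end{theorem}

\begin{proof}
  We check the hypotheses of Lemma~\ref{lem:kato}. As before,
  \eqref{eq:div} and its analogue on the left are finite measures, so both
  solutions have traces. For $\zeta\in\Cc(\R;\R^+)$ and $c\in[0,1]$,
  \eqref{eq:E} gives
  \[
    \operatorname*{ess\,lim\,sup}_{t\to0^+}\int\abs{\rho_j(t)-c}\zeta\dd x
    \le\int\abs{\rho_{o,j}-c}\zeta\dd x .
  \]
  Approximating $\rho_{o,j}$ by step functions, we see that the data are
  attained in $\Lloc$.

  On $x<0$, the sum $U=\sum_{j\notin\M_\ell}\rho_j$ vanishes initially and
  solves $\partial_tU+\partial_xP=0$ with $0\le P\le\V U$. Then
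  $I=\int_{-\infty}^0U\abs xe^{-\abs x}\dd x$ satisfies $I'\le\V I$, so
  $U=0$. Likewise, $\sum_{j\notin\M_r}(1-\rho_j)=0$ on $x>0$. On a lane
  which is fictive on some side, the flux through $x=0$ is therefore zero,
  and $J(u,w)=0$.

  Let $j\in\M_\ell\cap\M_r$. By continuity in $c$, for almost every $t$
  both traces satisfy~\eqref{eq:trace} with $a=b=c$ and
  $R=\abs{f_r(c)-f_\ell(c)}$, for all $c$ at once. Suppose that $J(u,w)>0$
  at such a time, with $p\ge p'$ by symmetry. Lemma~\ref{lem:J} yields
  \[
    \min\{f_\ell(c),f_r(c)\}\le p'<p\le\min\{m_\ell,m_r\}\qquad\text{for all }c\in[0,1].
  \]
  So $f_\ell-f_r$ is positive at $\theta_\ell$ and negative at $\theta_r$,
  and it vanishes at some $c$ strictly between them. By~\eqref{C2},
  $\theta_\ell<c<\theta_r$. Now $f_\ell(c)=f_r(c)<p$ forces $u_-<c<u_+$,
  whence $J(u,(c,c))=2(p-f_\ell(c))>0$. This contradicts~\eqref{eq:trace}.
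\end{proof}

\section{Counterexamples}
\label{sec:ex}

We finally show that the hypotheses we have made explicit are needed for
the statements of~\cite{GR} to hold.

\subsection{Condition~\texorpdfstring{\eqref{C1}}{(C1)} is necessary}

\begin{proposition}
  If~\eqref{C1} fails, there is a datum as in Theorem~\ref{thm:main} for
  which the limit of the scheme is not a weak entropy solution.
\end{proposition}

\begin{proof}
  Let $j\in\M_\ell\cap\M_r$ and $\theta_\ell<c<\theta_r$ with
  $f_\ell(c)=f_r(c)$. Take $\brho_o=\bfe$, except that $\rho_{o,j}=c$ on
  $[-1,1]$. Suppose that the limit $\brho$ satisfies $E_j(c,c;0)$. The
  source being bounded, integration over a trapezoid gives
  $\int_{-h}^h\abs{\rho_j(t)-c}\dd x=O(h^2)$ for $0\le t\le h$ and $h$
  small. Thus $\rho_j(ht,hx)\to c$ in $\Lp1(]0,1[\,\times\,]-1,1[)$ as
  $h\to0$. Test $E_j(\theta_\ell,\theta_r;\abs{m_\ell-m_r})$ with
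  $h^{-1}\phi(t/h,x/h)$, where $\phi\geq0$ is supported in this rectangle.
  In the limit,
  \[
    m_\ell+m_r-2f_\ell(c)=J\bigl((c,c),(\theta_\ell,\theta_r)\bigr)\le\abs{m_\ell-m_r}.
  \]
  This is false, since $f_\ell(c)=f_r(c)<\min\{m_\ell,m_r\}$.
\end{proof}

An example with one lane is $v_\ell(u)=(1-u)(2-u)$, $v_r(u)=1-u^2$. Here
$\theta_\ell=1-1/\sqrt3$, $\theta_r=1/\sqrt3$ and
$f_\ell(\frac12)=f_r(\frac12)=\frac38$. The step that fails in the proof of
\cite[Theorem~2.9]{GR} is the identity
$R_j(c,c)=\abs{f_r(c)-f_\ell(c)}$. At $c=\frac12$ its right side is zero,
while its left side is $\frac{4}{3\sqrt3}-\frac34>0$.

\subsection{Condition~\texorpdfstring{\eqref{C2}}{(C2)} cannot be dropped}

Exchange the two speeds above, so that $f_\ell(u)=u-u^3$ and
$f_r(u)=f_\ell(1-u)$. Both fluxes are concave, and
$\min\{f_\ell,f_r\}\le\frac38$ on $[0,1]$. For $a\in[\frac12,\frac35]$, the
pair $w=(a,1-a)$ has flux $p=f_\ell(a)=f_r(1-a)\ge\frac38$. The quantity
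$J(w,(c,c))$ equals $f_\ell(c)+f_r(c)-2p$ if $1-a<c<a$, and
$\pm(f_\ell(c)-f_r(c))$ otherwise. It never exceeds
$\abs{f_\ell(c)-f_r(c)}$, so Definition~\ref{def:sol} allows each of these
jumps at $x=0$.

The datum equal to $\frac35$ for $x<0$ and to $\frac25$ for $x>0$ therefore
has two weak entropy solutions. One is stationary. The other consists of a
rarefaction from $\frac35$ to $\theta_\ell=1/\sqrt3$ in $x<0$, the jump
$(\theta_\ell,1-\theta_\ell)$ at $x=0$, and a rarefaction from
$\theta_r=1-\theta_\ell$ to $\frac25$ in $x>0$.

\subsection{A unique maximum point is not enough}
\label{sec:shape}

Take one lane, with $f_\ell=f_r=f$, and suppose that $f$ is not monotone on
$[0,\theta]$. There are then $a<b<\theta$ such that $f(a)=f(b)$ and $f$ is
not constant on $[a,b]$. The numerical flux equals $f(a)$ on $\{a,b\}^2$,
so the scheme keeps at rest both the jump from $a$ to $b$ and the jump from
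$b$ to $a$. At least one of them violates the entropy inequality.
Truncating the datum to make it integrable changes nothing near the jump
for small times.

\end{document}
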